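\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Int}{int}

\title[Minkowski inequality for capillary surfaces]{The Minkowski inequality for capillary surfaces in $\RR^3$ with non-obtuse contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove star-shapedness from the capillary Minkowski inequality of Wang, Weng and Xia for surfaces with contact angle at most $\frac\pi2$. Let $\Sigma$ be a compact immersed surface in a half-space of $\RR^3$ that meets the boundary plane at a constant angle $\theta\in(0,\frac\pi2]$. We show that $\int_\Sigma|H|-\sin\theta\cos\theta\,|\partial\Sigma|$ is at least as large as it is for the spherical cap with the same angle and capillary area, and that only caps give equality. Nothing is assumed about the topology of $\Sigma$ or the sign of $H$. For obtuse angles we obtain partial results.
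\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement}
Let $\HH=\{x\in\RR^3\mid x_3\ge0\}$ and $P=\partial\HH$. Fix $\theta\in(0,\pi)$ and put $\tau=\cos\theta$. By a \emph{capillary surface} we mean a smooth immersion $x:\Sigma\to\HH$ of a compact connected surface with $x^{-1}(P)=\partial\Sigma\neq\emptyset$, together with a unit normal $\nu$ such that $\nu_3=\tau$ on $\partial\Sigma$. The principal curvatures are $\kappa_1,\kappa_2$, and $H=\kappa_1+\kappa_2=\Div_\Sigma\nu$. We set
\[
F(n)=1-\tau n_3,\qquad \cA=\int_\Sigma F(\nu),\qquad \cM=\int_\Sigma|H|-\sin\theta\cos\theta\,|\partial\Sigma|.
\]
We say that $\Sigma$ \emph{bounds a drop} $\Omega$ if it is embedded and $\nu$ points out of the compact region $\Omega$ enclosed by $\Sigma$ and $P$. In that case the divergence theorem shows that $\cA$ is the usual capillary area $|\Sigma|-\tau|\Omega\cap P|$.

The model drop is the cap $W$, where
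\[
B_\tau=\{x\mid |x+\tau e_3|\le1\},\qquad W=B_\tau\cap\HH,\qquad \omega=3|W|=\pi(1-\tau)^2(2+\tau).
\]
For the spherical part of $\partial(\rho W)$ we have $\cA=\omega\rho^2$ and $\cM=2\omega\rho$. Wang, Weng and Xia \cite{WWX} proved that $\cM\ge2\sqrt{\omega\cA}$ whenever $\Sigma$ is mean convex and star-shaped, along with the analogue in higher dimensions. They conjectured that mean convexity alone suffices. We confirm this for surfaces when $\theta\le\frac\pi2$, in the following stronger form.

\begin{thm}\label{thm:main}
Let $\theta\in(0,\frac\pi2]$. Every capillary surface satisfies
\begin{equation}\label{eq:main}
\int_\Sigma|H|\ \ge\ 2\sqrt{\omega\cA}+\sin\theta\cos\theta\,|\partial\Sigma|.
\end{equation}
Equality holds if and only if $\Sigma$ is an embedded spherical cap with contact angle $\theta$.
\end{thm}

\begin{rmk}
The genus and the number of boundary curves are arbitrary. Adding \eqref{eq:main} over components extends it to finite unions of capillary surfaces.
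\end{rmk}

\begin{rmk}
The conjecture in \cite{WWX} also concerns obtuse angles and higher dimensions. We do not settle those cases. What we can prove for $\theta>\frac\pi2$ is in Corollary~\ref{coro:obtuse}, and the obstruction is explained in Remark~\ref{rmk:obtuse}.
\end{rmk}

Most of the work goes into a comparison between $\Sigma$ and a convex body, which holds for all angles. Let $S=\{n\in S^2\mid n_3\ge\tau\}$, write $h_C$ for the support function of a compact set $C$, and define
\begin{equation}\label{eq:K}
K=\{x\in\HH\mid x\cdot n\le h_\Sigma(n)\text{ for all }n\in S\}.
\end{equation}
This is a convex body containing $\Sigma$. In terms of mixed volumes, put
\[
v_1=\frac{V(K,W,W)}{|W|},\qquad v_2=\frac{V(K,K,W)}{|W|}.
\]

\begin{thm}\label{thm:comparison}
Let $\Sigma$ be a capillary surface, and assume that $\theta\le\frac\pi2$ or that $\Sigma$ bounds a drop. Then $\cM\ge2\omega v_1$. Moreover, if $\Sigma\subset z+RW$ for some $z\in P$ and $R>0$, then
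\begin{equation}\label{eq:comparison}
R\cM-2\cA\ \ge\ 2\omega\,(Rv_1-v_2).
\end{equation}
\end{thm}

\begin{coro}\label{coro:obtuse}
Suppose $\theta>\frac\pi2$ and $\Sigma$ bounds a drop $\Omega$. Then $\cM\ge2\sqrt{\omega\sin\theta\,\cA}$. The sharp inequality \eqref{eq:main} holds in each of the following cases.
\begin{enumerate}
\item[(a)] No bounded set between $\Omega$ and $\HH$ has smaller capillary area than $\Omega$.
\item[(b)] $\Sigma\subset z+RW$ for some $z\in P$, and $\conv\Sigma$ contains a translate of $\frac R2W$.
\end{enumerate}
\end{coro}

We record here two standard identities on which the argument rests.

\begin{lemm}\label{lemm:identities}
For any capillary surface, smooth or of class $W^{2,p}$ with $p>2$, we have
\begin{equation}\label{eq:identities}
\int_\Sigma H\nu_3=\sin\theta\,|\partial\Sigma|,\qquad \int_\Sigma H\,x\cdot\nu=2\int_\Sigma F(\nu).
\end{equation}
\end{lemm}

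\begin{proof}
Let $\mu$ be the outer conormal, so that $e_3=\tau\nu-\sin\theta\,\mu$ on $\partial\Sigma$. The first identity is the tangential divergence theorem for $e_3$.

For the second, the tangent field $Y=\nu_3x-(x\cdot\nu)e_3$ has $\Div_\Sigma Y=2\nu_3$. On $\partial\Sigma$ the relation $x_3=0$ gives $\tau\,x\cdot\nu=\sin\theta\,x\cdot\mu$, and hence $\tau\,Y\cdot\mu=x\cdot\mu$. The divergence theorem for $x-\tau Y$ therefore has no boundary term, and it yields the claim.
\end{proof}

\subsection{Context}
For closed surfaces, Minkowski's inequality $\int H\ge\sqrt{16\pi|\Sigma|}$ is classical in the convex case. It was extended to star-shaped mean convex surfaces by Guan and Li \cite{GL}, and to outward minimizing ones by Huisken; see \cite{AFM}. The version with $|H|$ was proved for axially symmetric spheres in \cite{DHMT}.

The closed embedded case in $\RR^3$ was settled very recently by Li and Li \cite{LL1,LL2} and in \cite{Sharp,Width}. Shortly before, Topping \cite{Top} and Miura \cite{Miu} obtained the sharp bounds for diameter and mean width in terms of $\int|H|$. By doubling, the results on closed surfaces give \eqref{eq:main} for embedded surfaces when $\theta=\frac\pi2$. Reflection is not available at other angles.

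For capillary surfaces, the convex case of \eqref{eq:main} is treated in \cite{HWYZ,MWWX}. The star-shaped theorem of \cite{WWX} is the closest earlier result. To our knowledge it was the strongest one available for $\theta\neq\frac\pi2$.

\subsection{Outline}
We use two devices that have counterparts in Cheng's construction of capillary constant mean curvature disks \cite{Che}.

The first is to write a lower order area term as the flux of a vector field $X$ with $|X|\le1$, and to merge it into the leading integrand, which stays non-negative. The choice $X=\tau e_3$ produces $F$. We use the device a second time, one order of differentiation higher. By \eqref{eq:identities},
\begin{equation}\label{eq:absorb}
R\cM-2\cA=R\int_\Sigma\big(|H|-H\,X\cdot\nu\big),\qquad X=\tau e_3+\frac xR,
\end{equation}
and $|X|\le1$ on $\Sigma$ exactly when $\Sigma\subset RW$. In that case, discarding part of $\Sigma$ or inserting minimal pieces can only lower the right side.

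The second device goes back to Struwe \cite{Str}. One estimates a quantity that the functional does not control by differentiating the optimal value in a parameter, in which some quotient is monotone. Our optimal value is the least capillary area $a(t)$ of a set containing a $t$-neighborhood of $\Sigma$. Its slope is a weighted total mean curvature. We prove that $a(t)-\omega t^2$ is concave, so that its difference quotients are monotone. This bounds the slope near $t=0$ from below by the slope at infinity, which is $2\omega v_1$. Together with \eqref{eq:absorb} this gives Theorem~\ref{thm:comparison}. Theorem~\ref{thm:main} follows once we bound $R$ by mixed volumes.

Several other ideas have precedents. Passing to a minimizing hull and estimating the lost area by dilations is the scheme of \cite{Width} for closed surfaces; see also \cite{Sharp}. The bound $\cM\ge2\omega v_1$ is a capillary counterpart of the mean width estimate in \cite{Miu}. Proving concavity with parallel surfaces is familiar from isoperimetric profiles \cite{BP}, and treating $F$ as an anisotropy is due to \cite{DM1}. The bound for $R$ combines Lutwak's approach to containment \cite{Lut} with a classical consequence of the Alexandrov--Fenchel inequality.

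\subsection{Organization}
Section~\ref{sec:hull} introduces the obstacle problem that defines $a(t)$. Section~\ref{sec:estimates} contains the estimates on $a(t)$ and the proof of Theorem~\ref{thm:comparison}. Section~\ref{sec:radii} bounds $R$. Theorem~\ref{thm:main} and Corollary~\ref{coro:obtuse} are proved in Section~\ref{sec:proof}. The appendices supply a degree computation and a standard regularity argument.

\section{The capillary hull}\label{sec:hull}

\subsection{Notation}
In this section and the next, $\Sigma$ is as in Theorem~\ref{thm:comparison}. We let $Z=x(\Sigma)$ if $\theta\le\frac\pi2$ and $Z=\Omega$ otherwise. In both cases $Z$ is compact and connected, it meets $P$, and $\conv Z=\conv\Sigma$. For $t>0$ put
\[
Z_t=(Z+t\Int B_\tau)\cap\HH=\{y\in\HH\mid\dist(y+\tau te_3,Z)<t\}.
\]
Since $0\in\Int B_\tau$, these sets are connected, relatively open in $\HH$, and increasing in $t$. The convexity of $\HH$ gives
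\begin{equation}\label{eq:semigroup}
Z_{t+s}=(Z_t+sB_\tau)\cap\HH\qquad\text{for }s>0.
\end{equation}

For a bounded set $E\subset\HH$ of finite perimeter, its capillary area is
\[
\cP(E)=\int_{\partial^*E\setminus P}F(\nu_E)\,d\cH^2=\cH^2(\partial^*E\setminus P)-\tau\,\cH^2(\partial^*E\cap P).
\]
By the first expression, $\cP$ is lower semicontinuous and comparable to the perimeter in $\HH\setminus P$. By the second, it is submodular:
\[
\cP(E\cup G)+\cP(E\cap G)\le\cP(E)+\cP(G).
\]

The support function of $B_\tau$ on $S^2$ is $F$. Thus $h_W\le F$, with equality on $S$, and $h_W(-e_3)=0$. Also $\int_SF=\omega$. The surface area measures of $W$ and $K$ are concentrated on $S\cup\{-e_3\}$, and on this set $h_K=h_\Sigma$. Consequently
\begin{equation}\label{eq:mixed}
\cP(K)=3V(K,K,W)=\omega v_2,\qquad V(\conv Z,W,W)=V(K,W,W)=v_1|W|.
\end{equation}

The next lemma says that parallel surfaces acquire no extra pieces from the contact line.

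\begin{lemm}\label{lemm:nearest}
Let $s>0$ and $y\in\HH\setminus P$.
\begin{enumerate}
\item[(a)] Let $G\subset\HH$ be a closed region whose relative boundary is a $C^1$ surface $\Gamma$ with $\partial\Gamma=\Gamma\cap P$. Suppose its outer normal satisfies $\nu_3=\sigma\in(-1,1)$ on $\partial\Gamma$. If $\dist(y+\sigma se_3,G)=s$, then $y=x+s(\nu(x)-\sigma e_3)$ for some $x\in\Gamma\setminus P$.
\item[(b)] If $\dist(y+\tau se_3,Z)=s$, then $y=x(q)+s(\pm\nu(q)-\tau e_3)$ for some interior point $q$ of $\Sigma$.
\end{enumerate}
\end{lemm}

\begin{proof}
In (a), write $y+\sigma se_3=x+sn$, where $x\in G$ is a nearest point and $|n|=1$. Suppose $x\in P$. The tangent cone of $G$ at $x$ is either $\HH$ or the wedge $\{v_3\ge0,\ v\cdot\nu(x)\le0\}$. So $n$ is $-e_3$ or lies on the shortest arc from $\nu(x)$ to $-e_3$. In both cases $y_3=s(n_3-\sigma)\le0$, a contradiction. Hence $x\in\Gamma\setminus P$ and $n=\nu(x)$.

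When $\theta>\frac\pi2$, part (b) follows from (a). When $\theta\le\frac\pi2$, write $y+\tau se_3=x(q)+sn$ with $x(q)$ a nearest point. If $q\in\partial\Sigma$, then $n=\alpha\nu+\beta\mu$ with $|\alpha|\le1$ and $\beta\ge0$. Thus $n_3=\alpha\tau-\beta\sin\theta\le\tau$, and again $y_3\le0$. So $q$ is interior and $n=\pm\nu(q)$.
\end{proof}

\subsection{Defining the obstacle problem}
For $t>0$ let
\[
a(t)=\inf\{\cP(E)\mid Z_t\subset E\subset\HH,\ E\text{ bounded and of finite perimeter}\}.
\]

\begin{lemm}\label{lemm:existence}
The infimum is attained. Moreover, every bounded $E\subset\HH$ of finite perimeter satisfies
\begin{equation}\label{eq:union}
\cP(E\cup Z_t)\le\cP(E)+\frac3t\,|Z_t\setminus E|.
\end{equation}
\end{lemm}

\begin{proof}
Let $\gamma$ be the gauge of $B_\tau$ and let $\xi=x/\gamma(x)$. This field takes values in $B_\tau$, is tangent to $P$, and has divergence $2/\gamma>0$. For $C=\lambda W$ it satisfies $\xi\cdot\nu_C=F(\nu_C)$ on $\partial C\setminus P$. Therefore
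\[
\cP(E\cup C)\ge\int_{E\cup C}\Div\xi\ge\int_C\Div\xi=\cP(C),
\]
and submodularity gives $\cP(E\cap C)\le\cP(E)$. We may thus confine competitors to one large cap, and the direct method yields a minimizer.

Next let $y\in Z$ and $G=(y+tB_\tau)\cap\HH$. On $G$ the field $(x-y)/t$ takes values in $B_\tau$. For $G'\subset G$ the divergence theorem gives
\[
\cP(G')\ge\frac3t|G'|-\frac{y_3}t\,\cH^2(\partial^*G'\cap P),
\]
with equality when $G'=G$. Take $G'=G\cap E$. Using $y_3\ge0$ and submodularity, we get
\[
\cP(E\cup G)-\cP(E)\le\cP(G)-\cP(G\cap E)\le\frac3t|G\setminus E|.
\]
Countably many sets $(y+t\Int B_\tau)\cap\HH$ with $y\in Z$ exhaust $Z_t$. Adding them one at a time and using lower semicontinuity proves \eqref{eq:union}.
\end{proof}

\subsection{Regularity of minimizers}
We use the following known theorem. The boundary regularity is due to Taylor \cite{Tay} and, in the generality needed here, to De Philippis and Maggi \cite{DM1,DM2}. For the interior regularity see \cite{Mag}.

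\begin{thm}\label{thm:cited}
Let $E\subset\HH$ be a bounded set of finite perimeter. Suppose there is $\Lambda\ge0$ such that $\cP(E)\le\cP(E')+\Lambda|E\triangle E'|$ for all bounded $E'\subset\HH$ of finite perimeter. Then, up to a null set, $E$ is a relatively open region whose relative boundary $\Gamma$ is a compact embedded $C^{1,\alpha}$ surface, for some $\alpha>0$. Moreover $\partial\Gamma=\Gamma\cap P$, and the outer normal satisfies $\nu_3=\tau$ on $\partial\Gamma$.
\end{thm}

\begin{prop}\label{prop:regularity}
Let $E$ attain $a(t)$. Then its relative boundary $\Gamma$ is a connected embedded capillary surface of class $W^{2,p}$ for every $p<\infty$. Its mean curvature satisfies $H_\Gamma\ge0$ almost everywhere, and $H_\Gamma=0$ almost everywhere on $\Gamma\setminus\overline{Z_t}$.
\end{prop}

\begin{proof}
For any $E'$, minimality and \eqref{eq:union} give
\[
\cP(E)\le\cP(E'\cup Z_t)\le\cP(E')+\frac3t|E\setminus E'|.
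\]
So Theorem~\ref{thm:cited} applies. We take $E$ to be the relative interior of its closure, so that $Z_t\subset E$ pointwise. In particular $E\cap P\neq\emptyset$, and hence $\partial\Gamma\neq\emptyset$.

The $W^{2,p}$ regularity is checked in Appendix~\ref{sec:W2p}. The statements about $H_\Gamma$ hold because outward variations are always admissible, and all small variations are admissible away from $\overline{Z_t}$.

Each component of $\Gamma$ encloses a bounded region of $\HH$, and these regions are nested or disjoint. The maximal ones cover $E$, so one of them contains the connected set $Z_t$. That region is a competitor. Its relative boundary is a single component of $\Gamma$, with the same outer normal. Since $F>0$, minimality leaves no room for other components.
\end{proof}

For each $t$ we fix a minimizer $E_t$, with relative boundary $\Gamma_t$, and set
\[
m(t)=\int_{\Gamma_t}H_{\Gamma_t}\,F(\nu).
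\]

\section{Main estimates}\label{sec:estimates}

\subsection{Concavity}

\begin{prop}\label{prop:concave}
The function $\phi(t)=a(t)-\omega t^2$ is concave on $(0,\infty)$, and $m(t)-2\omega t$ is a supergradient of $\phi$ at $t$.
\end{prop}

\begin{proof}
Fix $t$, and write $E=E_t$, $\Gamma=\Gamma_t$ and $U=\HH\setminus E$. For $0<|s|<t$ define
\[
E^s=(\overline E+sB_\tau)\cap\HH\quad\text{if }s>0,\qquad E^s=\HH\setminus(U+|s|B_{-\tau})\quad\text{if }s<0.
\]
By \eqref{eq:semigroup} and the relation $B_{-\tau}=-B_\tau$, both sets contain $Z_{t+s}$.

Let $\psi_s(x)=x+s(\nu(x)-\tau e_3)$ for $x\in\Gamma$. Apply Lemma~\ref{lemm:nearest}(a) with $(G,\sigma)=(\overline E,\tau)$ if $s>0$, and with $(G,\sigma)=(U,-\tau)$ if $s<0$. It shows that every $y\in\partial E^s\setminus P$ equals $\psi_s(x)$ for some $x\in\Gamma$. The ball $x+sB_\tau$ passes through $y$. Near $y$ it lies in $E^s$ if $s>0$, and in the complement of $E^s$ if $s<0$. Hence, if $y$ is in the reduced boundary, the outer normal of $E^s$ at $y$ is $\nu(x)$.

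The map $\psi_s$ is of class $W^{1,p}$ with $p>2$, so the area formula applies to it. Its Jacobian is $|J|$, where $J=(1+s\kappa_1)(1+s\kappa_2)$. It follows that $E^s$ has finite perimeter and
\[
a(t+s)\le\cP(E^s)\le\int_\Gamma F(\nu)\,|J|.
\]
Put $k=\max(|\kappa_1|,|\kappa_2|)\in L^2(\Gamma)$. We can have $J<0$ only where $|s|k>1$, and there $|J|\le4s^2k^2$. Thus $\int_\Gamma(|J|-J)=o(s^2)$.

Since $\Gamma$ is connected, Lemma~\ref{lemm:degree} in Appendix~\ref{sec:degree} gives $\int_\Gamma\kappa_1\kappa_2F(\nu)\le\omega$. We conclude that
\begin{equation}\label{eq:barrier}
\phi(t+s)\le\phi(t)+(m(t)-2\omega t)\,s+o(s^2)\qquad\text{as }s\to0.
\end{equation}

The function $a$ is non-decreasing, so \eqref{eq:barrier} makes it right continuous. It is also left continuous, because \eqref{eq:union} gives $a(t)\le a(t')+\frac3t|Z_t\setminus Z_{t'}|$ for $t'<t$.

By \eqref{eq:barrier}, if $\eta>0$ and $l$ is affine, then $\phi-\eta t^2-l$ has no local minimum. So $\phi-\eta t^2$ lies above its chords. Letting $\eta\to0$ shows that $\phi$ is concave, and \eqref{eq:barrier} identifies the supergradient.
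\end{proof}

\subsection{Large and small values of the parameter}

\begin{prop}\label{prop:ends}
We have $m(t)\ge2\omega(v_1+t)$ for all $t>0$, and $\limsup_{t\to0}a(t)\le\omega v_2$.
\end{prop}

\begin{proof}
Choose $d>\operatorname{diam}Z$. For large $T$ put
\[
\varrho=\sqrt{T^2-d^2},\qquad T'=T-\frac{T-\varrho}{1-|\tau|}=T-O(T^{-1}).
\]
If $y=\sum\lambda_iy_i$ is a convex combination of points of $Z$ and $|v|\le\varrho$, then
\[
\sum\lambda_i|y+v-y_i|^2=|v|^2+\sum\lambda_i|y-y_i|^2<T^2.
\]
So $\dist(y+v,Z)<T$. The choice of $T'$ places $T'B_\tau$ in the closed ball of radius $\varrho$ about $-\tau Te_3$. Therefore $\conv Z+T'W\subset Z_T$, and \eqref{eq:mixed} gives
\[
|E_T|\ge|W|\,\big(T'^3+3v_1T'^2\big).
\]

The Wulff inequality states that $\int_{\partial^*E}h_W(\nu_E)\ge3|W|^{1/3}|E|^{2/3}$ for every bounded set $E$ of finite perimeter. Since $h_W\le F$ and $h_W(-e_3)=0$, we deduce
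\[
a(T)\ge3|W|^{1/3}|E_T|^{2/3}\ge\omega T^2+2\omega v_1T-O(1).
\]
On the other hand, Proposition~\ref{prop:concave} gives $\phi(T)\le\phi(t)+(m(t)-2\omega t)(T-t)$. Dividing by $T$ and letting $T\to\infty$ proves the first assertion.

For the second, note that $K\cap P$ contains an immersed closed curve. It therefore has an interior point $z$ relative to $P$. The function $h_K(n)-z\cdot n$ is positive on $S$, so it has a positive minimum there. By \eqref{eq:K}, there is a constant $C$ with $Z_t\subset z+(1+Ct)(K-z)$. Hence $a(t)\le(1+Ct)^2\cP(K)$, and \eqref{eq:mixed} finishes the proof.
\end{proof}

\subsection{The contact set}

\begin{prop}\label{prop:contact}
If $\Sigma\subset RW$, then as $t\to0$ we have
\[
(R+t)\,m(t)-2a(t)\le R\cM-2\cA+O(t).
\]
\end{prop}

\begin{proof}
On $\Sigma$ define
\[
w^\pm=RF(\pm\nu)\mp x\cdot\nu,\qquad \Psi^\pm=x+t(\pm\nu-\tau e_3).
\]
Since $x\in RB_\tau$, both $w^+$ and $w^-$ are non-negative. For small $t$, each $\Psi^\pm$ is an immersion with unit normal $\pm\nu$. Its Jacobian is $J^\pm=1\pm tH+t^2\kappa_1\kappa_2$, and its mean curvature is $(\pm H+2t\kappa_1\kappa_2)/J^\pm$.

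Write $\Gamma=\Gamma_t$. By Lemma~\ref{lemm:identities} applied to $\Gamma$,
\begin{equation}\label{eq:weight}
(R+t)\,m(t)-2a(t)=\int_\Gamma H_\Gamma\,\big[(R+t)F(\nu_\Gamma)-y\cdot\nu_\Gamma\big]\,d\cH^2(y).
\end{equation}
By Proposition~\ref{prop:regularity}, only points $y\in(\Gamma\cap\overline{Z_t})\setminus P$ contribute.

At such a point we have $\dist(y+\tau te_3,Z)=t$. By Lemma~\ref{lemm:nearest}(b), $y=\Psi^\pm(q)$ for an interior point $q$ and one of the two signs. Near $y$, the ball $x(q)+tB_\tau$ lies in $\overline{E_t}$, so $\nu_\Gamma(y)=\pm\nu(q)$. The bracket in \eqref{eq:weight} therefore equals $w^\pm(q)$.

The image under $\Psi^\pm$ of a neighborhood of $q$ also lies in $\overline{E_t}$, and it touches $\Gamma$ at $y$. The surface $\Gamma$ is twice differentiable almost everywhere. At such points we get
\[
0\le H_\Gamma(y)\le\frac{\pm H+2t\kappa_1\kappa_2}{J^\pm}(q).
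\]

By the area formula and $w^\pm\ge0$, the right side of \eqref{eq:weight} is at most
\[
\sum_\pm\int_\Sigma\max(\pm H+2t\kappa_1\kappa_2,\,0)\,w^\pm=\int_\Sigma\big(R|H|-R\tau H\nu_3-H\,x\cdot\nu\big)+O(t).
\]
The last integral is $R\cM-2\cA$ by \eqref{eq:identities}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
All the quantities involved are invariant under horizontal translations, so we may take $z=0$. Combining Propositions~\ref{prop:ends} and~\ref{prop:contact} and letting $t\to0$ gives \eqref{eq:comparison}. Every sufficiently large $R$ is admissible. Dividing by $R$ and letting $R\to\infty$ gives $\cM\ge2\omega v_1$.
\end{proof}

\section{Comparison of radii}\label{sec:radii}

We use the Alexandrov--Fenchel inequality in the following form; see \cite[Section 7.4]{Sch}. Let $A,B,C$ be convex bodies in $\RR^3$, and put
\[
q(\cdot,\cdot)=V(\cdot,\cdot,C),\qquad \Delta(A)=q(A,W)^2-q(A,A)\,q(W,W).
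\]
Then $\Delta(A),\Delta(B)\ge0$ and
\begin{equation}\label{eq:AF}
q(A,B)\,q(W,W)\le q(A,W)\,q(B,W)+\sqrt{\Delta(A)\Delta(B)}.
\end{equation}
In particular $v_1^2\ge v_2$. We write $\delta=\sqrt{v_1^2-v_2}$.

\begin{lemm}\label{lemm:radius}
Let $R$ be the least number such that a translate of $RW$ contains $K$. Then $R\le2(v_1+\delta)$.
\end{lemm}

\begin{proof}
Translate $K$ so that $K\subset RW$. The origin lies in the convex hull of the set $N=\{n\in S^2\mid h_K(n)=Rh_W(n)\}$. Otherwise a small translation would move $K$ into the interior of $RW$. So some probability measure $\beta$ on $N$ has barycenter $0$.

For $\eta>0$, Minkowski's existence theorem provides a convex body $M$ with surface area measure $\beta+\eta\,\cH^2|_{S^2}$. Since $W$ has interior points, $\int h_W\,d\beta>0$. Hence
\begin{equation}\label{eq:ratio}
\frac{V(K,M,M)}{V(W,M,M)}\longrightarrow\frac{\int h_K\,d\beta}{\int h_W\,d\beta}=R\qquad\text{as }\eta\to0.
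\end{equation}

We apply \eqref{eq:AF} twice, both times with $A=K$ and $B=M$. First take $C=M$ and use the bounds $\Delta(A)\le q(A,W)^2$ and $\Delta(B)\le q(B,W)^2$. This gives
\[
\frac{V(K,M,M)}{V(W,M,M)}\le2\,\frac{V(K,W,M)}{V(W,W,M)}.
\]
Next take $C=W$. Then $\Delta(A)=\delta^2|W|^2$, and using only $\Delta(B)\le q(B,W)^2$ we obtain
\[
\frac{V(K,W,M)}{V(W,W,M)}\le v_1+\delta.
\]
Together with \eqref{eq:ratio}, these two inequalities prove the lemma.
\end{proof}

Theorem~\ref{thm:comparison} allows only horizontal translations, whereas Lemma~\ref{lemm:radius} allows all of them. The next lemma bridges the gap.

\begin{lemm}\label{lemm:horizontal}
Suppose $K$ lies in a translate of $RW$. Then $K\subset z+R'W$ for some $z\in P$, where $R'=R$ if $\theta\le\frac\pi2$ and $R'=R/\sin\theta$ if $\theta>\frac\pi2$.
\end{lemm}

\begin{proof}
After a horizontal translation, we have $K\subset be_3+RW$. Since $K$ meets $P$, we must have $b\le0$. With $c=b-\tau R\le-\tau R$, every $x\in K$ satisfies
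\[
x_3\ge0,\qquad |x|^2\le R^2-c^2+2cx_3.
\]
A point $x\in\HH$ belongs to $R'W$ exactly when $|x|^2\le R'^2\sin^2\theta-2\tau R'x_3$. If $\tau\ge0$, this holds with $R'=R$ because $c^2\ge\tau^2R^2$ and $c\le-\tau R$. If $\tau<0$, it holds with $R'=R/\sin\theta$ because $c\le|\tau|R'$.
\end{proof}

\begin{rmk}\label{rmk:obtuse}
Some loss is unavoidable as $\theta\to\pi$. If $K$ contains a unit segment in $P$, then $R'\ge1/(2\sin\theta)$, while $v_1$ and $v_2$ can stay bounded. This is the only step at which the proof of \eqref{eq:main} breaks down for obtuse drops.
\end{rmk}

\section{Proof of the main theorem}\label{sec:proof}

Define $\rho$ by $\cM=2\omega\rho$. Then \eqref{eq:main} amounts to $\rho>0$ and $\cA\le\omega\rho^2$. Theorem~\ref{thm:comparison} says that $\rho\ge v_1>0$, and that
\begin{equation}\label{eq:line}
\frac{\cA}{\omega}\le v_2+R\,(\rho-v_1)\qquad\text{whenever }\Sigma\subset z+RW\text{ with }z\in P.
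\end{equation}

\subsection{The inequality}
Let $\theta\le\frac\pi2$. By Lemmas~\ref{lemm:radius} and~\ref{lemm:horizontal}, we can use \eqref{eq:line} with some $R\le2(v_1+\delta)$. Since $v_2=v_1^2-\delta^2$, we obtain
\begin{equation}\label{eq:final}
\frac{\cA}{\omega}\le v_2+2(v_1+\delta)(\rho-v_1)=\rho^2-(\rho-v_1-\delta)^2\le\rho^2.
\end{equation}
This proves \eqref{eq:main}.

\subsection{The case of equality}
We have already noted that caps give equality. Conversely, suppose $\cA=\omega\rho^2$. Then $\Sigma$ minimizes $\cM^2-4\omega\cA$ among capillary surfaces.

Consider a normal variation whose speed $f$ is compactly supported in the interior of $\Sigma$, within the open set $\{H\neq0\}$. The first variations of $\cM$ and $\cA$ are
\[
\int_\Sigma2\kappa_1\kappa_2\operatorname{sgn}(H)\,f\qquad\text{and}\qquad\int_\Sigma Hf.
\]
It follows that
\begin{equation}\label{eq:EL}
\kappa_1\kappa_2=\frac{|H|}{2\rho}\qquad\text{wherever }H\neq0.
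\end{equation}
Since $\kappa_1\kappa_2\le H^2/4$, at each point either $H=0$ or $|H|\ge2/\rho$. By \eqref{eq:identities}, $H$ does not vanish identically. As $\Sigma$ is connected, $|H|\ge2/\rho$ everywhere.

\vskip1mm
\noindent\textit{Case 1: $H>0$.} Here \eqref{eq:identities} gives
\[
\cM=\int_\Sigma HF(\nu)\ge\frac2\rho\,\cA=\cM.
\]
So $H\equiv2/\rho$, and $\Sigma$ is totally umbilic by \eqref{eq:EL}. It therefore lies in a sphere of radius $\rho$, and it is a covering of the part of that sphere in $\HH$. This part is a disk, so $\Sigma$ is an embedded cap.

\vskip1mm
\noindent\textit{Case 2: $H<0$.} If $\tau=0$, we reverse $\nu$ and return to Case 1. Suppose $\tau>0$. By \eqref{eq:EL}, the map $n=-\nu$ is a local diffeomorphism into $S^2$. It sends $\partial\Sigma$ into the circle $\{n_3=-\tau\}$. It takes the value $e_3$ at a highest point of $\Sigma$, since the mean curvature with respect to $e_3$ is non-negative there. Its image therefore contains $\{n_3>-\tau\}$. Hence
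\[
\cM=\int_\Sigma|H|\,F(n)=2\rho\int_\Sigma\kappa_1\kappa_2F(n)\ge2\rho\int_{\{n_3>-\tau\}}F>2\rho\,\omega=\cM.
\]
This contradiction completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Obtuse angles}
\begin{proof}[Proof of Corollary~\ref{coro:obtuse}]
By Lemmas~\ref{lemm:radius} and~\ref{lemm:horizontal}, \eqref{eq:line} holds with some $R\le2(v_1+\delta)/\sin\theta$. The computation in \eqref{eq:final} then gives $\cA\le\omega\rho^2/\sin\theta$.

In case (a), the inclusion $\Omega\subset K$ gives $\cA\le\cP(K)=\omega v_2\le\omega v_1^2\le\omega\rho^2$. In case (b), the monotonicity of mixed volumes gives $R\le2v_1$, so \eqref{eq:final} applies unchanged.
\end{proof}

\appendix

\section{A degree computation for capillary surfaces}\label{sec:degree}

\begin{lemm}\label{lemm:degree}
Let $\Gamma$ be a connected embedded capillary surface of class $W^{2,p}$, $p>2$, which bounds a drop. Then $\int_\Gamma\kappa_1\kappa_2F(\nu)\le\omega$.
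\end{lemm}

\begin{proof}
The Gauss map is continuous and sends $\partial\Gamma$ into $\partial S$. It therefore has constant degrees $d_+$ over the interior of $S$ and $d_-$ over $S^2\setminus S$. The change of variables formula for $W^{1,p}$ maps with $p>2$ gives
\[
\int_\Gamma\kappa_1\kappa_2F(\nu)=d_+\int_SF+d_-\int_{S^2\setminus S}F.
\]
Since $\int_SF=\omega$ and $F>0$, it suffices to show that $d_+\le1$ and $d_-\le0$.

The numbers $d_\pm$ are the degrees at $\pm e_3$, and $\nu(\partial\Gamma)$ stays away from these two points. So $d_\pm$ are unchanged if we replace $\Gamma$ by a $C^1$-close smooth surface with boundary on $P$. We may thus compute as in the smooth case.

Let $g$ be the genus of $\Gamma$. The wetted region is a non-empty bounded subset of $P$. Let $b_+\ge1$ be the number of outer boundary curves of its components, and let $b_-\ge0$ be the number of inner ones.

The tangent field $\nabla x_3$ points inward along $\partial\Gamma$ and vanishes exactly where $\nu=\pm e_3$. The Poincar\'e--Hopf theorem gives
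\[
d_++d_-=\chi(\Gamma)=2-2g-b_+-b_-.
\]
Along $\partial\Gamma$, the horizontal part of $\nu$ is a positive multiple of the outer normal of the wetted region. Its total winding number is thus $b_+-b_-$. Horizontal projection preserves the orientation of $S^2$ at $e_3$ and reverses it at $-e_3$, so
\[
d_+-d_-=b_+-b_-.
\]
Therefore $d_+=1-g-b_-\le1$ and $d_-=1-g-b_+\le0$.
\end{proof}

\section{Standard second derivative estimates}\label{sec:W2p}

We check that the surface $\Gamma$ in Theorem~\ref{thm:cited} is of class $W^{2,p}$ for all $p<\infty$. We treat a point of $\partial\Gamma$, since the interior case is the same without the boundary.

Rotate about the vertical axis so that $\nu_1>0$ at the point. Then locally $E=\{x_1<u(x_2,x_3)\}$, where $u$ is a $C^{1,\alpha}$ function on a half-disk $D^+\subset\{x_3\ge0\}$. The corresponding part of $\cP(E)$ is
\[
\int_{D^+}\sqrt{1+|\nabla u|^2}+\tau\,\partial_3u.
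\]
Let $\varphi$ be smooth and vanish near the curved part of $\partial D^+$. Comparing $u$ with $u+s\varphi$ shows that the first variation is bounded by $\Lambda\|\varphi\|_{L^1}$. Hence there is a function $H$ with $|H|\le\Lambda$ such that, for all such $\varphi$,
\[
\int_{D^+}b(\nabla u)\cdot\nabla\varphi=\int_{D^+}H\varphi,\qquad b(\zeta)=\frac{\zeta}{\sqrt{1+|\zeta|^2}}+\tau e_3.
\]

The difference quotients of $u$ in the $x_2$ direction are uniformly bounded. They solve linear conormal problems in divergence form, whose coefficients are uniformly elliptic and uniformly H\"older continuous. The right sides are $x_2$-derivatives of functions bounded by $\Lambda$. The local $W^{1,p}$ estimate for such problems gives $\nabla\partial_2u\in L^p$ up to the flat boundary.

Interior regularity shows that $-\Div b(\nabla u)=H$ holds almost everywhere. Solving this equation for $\partial_3^2u$ gives $\partial_3^2u\in L^p$ as well.

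\end{document}
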